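\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rfcs}{\texttt{repeated-FCS-Detector}}

\title{Sequential change detection in finite samples:\\ the optimal delay, and an equivalence with sequential estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

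\begin{document}
\maketitle

\begin{abstract}
We ask how quickly a change between two unknown distributions can be detected, and whether detection can be easier than estimating the parameter that changes. We determine the minimax delay, including its leading constant, for arbitrary classes that satisfy a moment bound on one-observation likelihood ratios. The result is nonasymptotic and needs no partition into pre- and post-change classes. It holds in high-dimensional and nonparametric regimes where Lorden's formula has the wrong order. We then prove a converse to the reduction of Shekhar and Ramdas from detection to estimation. For every continuous bounded real functional on a convex class with bounded likelihood ratios, the two problems have the same complexity up to a constant factor. This fails for functionals with values in the plane. Both theorems follow from a composite version of Stein's lemma whose remainder, for bounded likelihood ratios, depends on neither the sample size nor the size of the model.
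\end{abstract}

\section{Introduction}
\label{sec:intro}

We study \emph{sequential change detection} (SCD) for a class $\mc P$ of distributions on a standard Borel space $\mc X$. Independent observations $X_1,X_2,\ldots$ arrive one at a time. For an unknown $T\in\{0,1,\ldots,\infty\}$, the first $T$ have law $P_0\in\mc P$ and the others have law $P_1\in\mc P$. We write $\Prob_T$ and $\E_T$ for probability and expectation in this model, and $\mc F_n=\sigma(X_1,\ldots,X_n)$.

\begin{problem}[SCD]
\label{prob:scd}
We are given a nonempty class $\mc P_0\subset\mc P$ of pre-change laws, a nonempty set $\mc A\subset\mc P_0\times\mc P$ of changes to be detected, and a training length $m\ge0$. A detector is a possibly randomized stopping time $\tau\geq 1$.
\begin{itemize}
\item It must be \emph{$\alpha$-valid}: $Q^\infty(\tau\le k)\le\alpha k$ for all $k\geq 1$ and $Q\in\mc P_0$.
\item Its delay $(\tau-T)^+$ should be small for all $(P_0,P_1)\in\mc A$ and $T\ge m$.
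\end{itemize}
\end{problem}

Validity implies an average run length (ARL) of at least $1/(2\alpha)$, and every thresholded e-detector has this property \citep{shin,saha}. Typically $\mc A$ consists of the pairs for which a functional $\theta:\mc P\to\Theta$ moves by at least $\varepsilon$. The problem is \emph{non-partitioned} if $\mc P_0=\mc P$. It is \emph{partitioned} if $\mc P_0=\theta^{-1}(\Theta_0)$ for a known set $\Theta_0$ that excludes $\theta(P_1)$, and then we take $m=0$.

\citet{sr} reduced both versions to the construction of confidence sequences.

\begin{definition}[Confidence sequence]
A level-$(1-\alpha)$ confidence sequence (CS) for $\theta$ consists of sets $C_n\subset\Theta$, computed from $X_1,\ldots,X_n$ and possibly independent randomness, such that $P^\infty(\theta(P)\in C_n\text{ for all }n)\ge1-\alpha$ for every $P\in\mc P$.
\end{definition}

Their \rfcs{} launches a CS at every time. It stops once these sets, together with $\Theta_0$ if there is one, have no common point. It is $\alpha$-valid by a union bound, and its delay is governed by the time a CS needs to become narrower than the change. Two questions remain. What is the smallest delay that any detector can achieve? And is anything lost by passing through estimation?

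Existing general answers to the first question keep the distributions fixed and send $\alpha$ to zero. For known $P_0$ and $P_1$, the optimal delay is asymptotic to $\log(1/\alpha)/\dkl(P_1\|P_0)$ \citep{lorden,lai}. Formulas of this type were recently established for bounded means \citep{rr-means}, for non-partitioned classes with $T\gg\log(1/\alpha)$ \citep{saha}, and for distribution-free detection of late changes \citep{br}. \citet{ramdas} characterizes when detection is possible at all.

In that limit the complexity of the class disappears from the delay, although at a given $\alpha$ it can dominate. For a Gaussian mean in dimension $d\gg\log(1/\alpha)$, for example, the delay grows like $\sqrt{d\log(1/\alpha)}$. Such regimes have been treated one model at a time \citep{chan,cws}. We know of no general formula for them, and of no general answer to the second question.

\paragraph{Contributions.}
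Theorem~\ref{thm:delay} answers the first question. Let $I(m,n)$ be the smallest relative entropy between a mixture of streams that change after $m$ of their $m+n$ observations and a mixture of streams that do not change. Then detection with delay $n$ passes from nearly impossible to nearly certain at the boundary
\[
I(m,n)=\log\frac1{\alpha n}.
\]
The error bounds involve no dimension, entropy, convexity or compactness. Theorem~\ref{thm:converse} answers the second question for real functionals on convex classes. Detectors can be converted into a CS of matching width, even if they were designed only for exactly known pre-change values. The main tool is a finite-sample Stein lemma for arbitrary composite hypotheses (Theorem~\ref{thm:stein}).

\section{The optimal delay and the converse reduction}
\label{sec:main}

Throughout, priors have finite support, and $C$ denotes a universal constant that may differ between statements.

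\begin{definition}[Information function]
For integers $m,n\ge0$, let
\[
I(m,n)=\inf_{\pi_0,\pi_1}\dkl\Big(\int P_0^{m}\otimes P_1^{n}\,d\pi_1(P_0,P_1)\ \Big\|\ \int Q^{m+n}\,d\pi_0(Q)\Big),
\]
where $\pi_0$ ranges over priors on $\mc P_0$ and $\pi_1$ over priors on $\mc A$.
\end{definition}

Quantities of this kind are familiar from lower bounds based on two priors \citep{ingster} and from growth-optimal e-values \citep{ghk,rr-growth}. We show that the lower bound suggested by $I$ is attained by a window-limited rule in the style of \citet{lai}.

\begin{definition}[Block detector]
\label{def:block}
Fix a test of $m'+n'$ observations and a stride $w\geq 1$. At every multiple $t\ge m'+n'$ of $w$, apply the test to the first $m'$ and the latest $n'$ observations. Stop at the first rejection.
\end{definition}

\subsection{Characterizing the detection delay}

Our assumption concerns a single observation.

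\begin{assumption}
\label{ass:renyi}
The laws in $\mc P$ are mutually absolutely continuous and $\Delta_1<\infty$, where
\[
\Delta_s=\sup_{P,Q\in\mc P}\frac1s\log\E_P\Big[\Big(\frac{dP}{dQ}\Big)^{s}\Big].
\qquad\text{We set}\qquad
b_N=\inf_{s\ge1}\Big\{\Delta_s+\frac{\log N}{s}\Big\}.
\]
\end{assumption}

If all likelihood ratios are at most $B$, then $b_N\le\log B$ for every $N$. This covers any class of densities bounded above and away from zero. For Gaussian means in a bounded set of any dimension, $b_N=O(1+\sqrt{\log N})$.

\begin{theorem}[Optimal delay]
\label{thm:delay}
Suppose Assumption~\ref{ass:renyi} holds and $0<\beta\le\xi\le1/2$. Let $n\ge C\xi^{-2}$, let $m=0$ or $m\ge C\xi^{-2}$, and suppose that
\begin{equation}
\label{eq:cond}
L:=\log\frac1{\alpha n}\ \ge\ C\xi^{-2}\big(1+b_{2(m+n)}\big)\log\frac1\beta .
\end{equation}
\begin{itemize}
\item[(a)] If $I(m,n)\ge L$, there is an $\alpha$-valid block detector such that, for all $(P_0,P_1)\in\mc A$ and $T\ge(1+\xi)m$,
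\[
\Prob_T\big(\tau\le T+(1+\xi)n\big)\ge1-\beta .
\]
Moreover, $\E_T[(\tau-T)^+\mid\mc F_T]\le(1+\xi)n/(1-\beta)$ on an event $\mc E$ determined by the first $\lfloor(1+\xi)m\rfloor$ observations. This event has probability at least $1-\beta$, and probability one if $m=0$.
\item[(b)] If $I(m,n)\le L$, then for every $\alpha$-valid detector there are $(P_0,P_1)\in\mc A$ and $T\in[(1-\xi)m,m]$ such that
\[
\Prob_T\big(T<\tau\le T+(1-\xi)n\big)\le\beta .
\]
In particular, $\E_T[(\tau-T)^+]\ge(1-\beta-\alpha m)(1-\xi)n$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{pf:delay}. For bounded likelihood ratios and fixed $\xi,\beta$, condition~\eqref{eq:cond} asks only that $1/\alpha$ exceed the delay by a large constant factor. Applying (a) at the value $n^*$ below and (b) at $n^*-1$, with $\beta=\xi$ small, gives the following extension of Lorden's theorem.

\begin{corollary}
\label{cor:lorden}
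Consider any sequence of problems with $m=0$, in which $\mc X,\mc P,\mc P_0,\mc A$ and $\alpha$ may all vary. Let
\[
n^*=\min\{n\geq 1: I(0,n)\ge\log(1/(\alpha n))\}.
\]
If $n^*\to\infty$ and $\log(1/(\alpha n^*))/(1+b_{2n^*})\to\infty$, then
\[
\inf_{\tau\ \alpha\text{-valid}}\ \sup_{(P_0,P_1)\in\mc A}\ \sup_{0\le T<\infty}\ \E_T[(\tau-T)^+]=(1+o(1))\,n^* .
\]
The same holds with $\E_T[\tau-T\mid\tau>T]$ or $\operatorname{ess\,sup}\E_T[(\tau-T)^+\mid\mc F_T]$ as the measure of delay.
\end{corollary}

\begin{remark}
If the pre- and post-change classes are both convex, the chain rule gives $I(0,n)=n\inf\dkl(P_1\|Q)$, and we recover the classical formula. In general $I$ is superlinear. Some assumption on likelihood ratios is necessary. For $P_0=\delta_0$ and $P_1=(1-p)\delta_0+p\delta_1$ we have $I(0,1)=\infty$, but the delay is about $1/p$ when $\alpha\ll p$.
\end{remark}

\begin{remark}
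\label{rem:arl}
If $\mc P_0=\{Q\}$ and $m=0$, the weaker constraint $\E_Q[\tau]\ge1/\alpha$ suffices for the lower bound. It yields $P_1$ and $T$ with $\Prob_T(\tau\le T+(1-\xi)n\mid\tau>T)\le\beta$; see Section~\ref{pf:delay}.
\end{remark}

\subsection{Reducing sequential estimation to change detection}

A detector for a real functional has the easiest task when it is told the exact pre-change value $t$. Its false alarms then need to be controlled only on the level set $\{\theta=t\}$. Inverting such detectors does not directly give a narrow CS. There is a continuum of wrong values, each of which may survive with constant probability, while a finite grid of values need not contain the true one. Nevertheless, a narrow CS always exists.

\begin{theorem}[Converse reduction]
\label{thm:converse}
Let $\mc P$ be convex, and let $\theta:\mc P\to[0,1]$ be continuous along line segments. Let $B\in[1,\infty]$ bound all likelihood ratios in $\mc P$, where $B=\infty$ imposes no restriction. Let $\varepsilon,\xi\in(0,1]$, $n\ge1$ and $\alpha\le(\xi\varepsilon/(20n))^2$.

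Suppose that for every $t\in\theta(\mc P)$ there is a detector $\tau_t$ that is $\alpha$-valid for $\mc P_0=\{\theta=t\}$ and satisfies
\[
P^\infty(\tau_t\le n)\ge1/2\qquad\text{whenever }|\theta(P)-t|\ge\varepsilon .
\]
Then there is a level-$(1-\alpha)$ CS for $\theta$ whose width is surely less than $(1+\xi)\varepsilon$ from time $N$ onward, where
\[
N\le C\,\min\{1+\log B,\ \log(1/\alpha)\}\; n .
\]
\end{theorem}

The proof is in Section~\ref{pf:converse}. By Markov's inequality, detectors with worst-case expected delay $D$ satisfy the delay hypothesis with $n=\lceil2D\rceil$.

Now run the \rfcs{} with this CS. Suppose $\theta(P_1)$ is at distance at least $(1+\xi)\varepsilon$ from $\Theta_0$. Each new block of $N$ post-change observations then triggers an alarm with probability at least $1-\alpha$, so the expected delay is at most $N/(1-\alpha)$. If no $\Theta_0$ is given, a change of size $2(1+\xi)\varepsilon$ at a time $T\ge N$ is detected within $N$ steps with probability at least $1-2\alpha$.

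Thus, for bounded likelihood ratios, \emph{the optimal detection delay and the optimal time for a CS to reach a given width agree up to a constant factor}, allowing a factor $1+\xi$ in the accuracy. For arbitrary convex classes they agree up to a factor $O(\log(1/\alpha))$. The functional need not be linear, smooth or estimable at the parametric rate. The closest earlier result is the binary search estimator of \citet{donoho}. It starts from tests of $\theta\le t$ against $\theta\ge t+\varepsilon$, whose null classes are much larger than level sets.

\begin{remark}
The theorem also applies to a non-partitioned detector that remains valid when the law changes but $\theta$ does not. Feeding it $m$ simulated observations with $\theta=t$ produces a detector $\tau_t$ at level $\alpha(m+1)$. In either setting, lower bounds for estimation transfer to detection. For instance, estimating the entropy on $k$ symbols to small constant accuracy takes $\Omega(k/\log k)$ observations \citep{wu}. Hence, for $\alpha\le k^{-4}$, detecting a small constant change from a known entropy takes $\Omega(k/\log^2k)$ observations in the worst case.
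\end{remark}

The equivalence is special to dimension one.

\begin{proposition}
\label{prop:plane}
For all large $k$, there are a convex class with likelihood ratios at most $3$ and a continuous functional $\theta$ with values in the unit disc of $\mathbb R^2$, with the following properties.
\begin{itemize}
\item For all $t\in\theta(\mc P)$, $\varepsilon\in(0,1]$ and $\alpha\le1/4$, some detector that is $\alpha$-valid for $\{\theta=t\}$ detects changes of size $\varepsilon$ with expected delay at most $C\varepsilon^{-2}\sqrt k\log(1/\alpha)$.
\item No confidence set of diameter at most $1$ based on at most $k/100$ observations has coverage greater than $1/2$ over the class.
\end{itemize}
\end{proposition}

\subsection{A high-dimensional example: change in a Gaussian mean}

Let $\mc P_0=\mc P=\{N(\theta,I_d):\|\theta\|\le1\}$, and let $\mc A$ consist of the pairs with $\|\theta_1-\theta_0\|\ge\varepsilon$, where $\varepsilon\le1$. Neither mean is known.

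\begin{proposition}
\label{prop:gauss}
In this problem $b_N\le4+3\sqrt{\log N}$. For $m,n\ge1$ and $x=\frac{mn}{m+n}\frac{\varepsilon^2}{d}$,
\[
0\le I(m,n)-\frac d2\big(x-\log(1+x)\big)\le\frac12\log(1+x)+C .
\]
\end{proposition}

Suppose $m,n\to\infty$ and $L\gg\sqrt{\log(m+n)}$. By Theorem~\ref{thm:delay}, the first-order detection boundary is $x-\log(1+x)=2L/d$, uniformly in $d$ and $\varepsilon$. Its two extremes are
\[
\frac{mn}{m+n}\sim\frac{2L}{\varepsilon^2}\quad(d\ll L),
\qquad\qquad
\frac{mn}{m+n}\sim\frac{2\sqrt{dL}}{\varepsilon^2}\quad(d\gg L).
\]
The classical formula corresponds to the first extreme with $m\gg n$.

\section{Connection to Stein's lemma}
\label{sec:stein}

Lorden's formula is the sequential counterpart of Stein's lemma, which identifies relative entropy as an optimal error exponent. Our results need a version of that lemma in which the exponent may be far smaller than $\sqrt n$.

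Let $S_\rho(m,n)$ be the supremum of $\log(1/\delta)$ over randomized tests that have size at most $\delta$ under every $Q^{m+n}$ with $Q\in\mc P_0$, and power at least $\rho$ under every $P_0^m\otimes P_1^n$ with $(P_0,P_1)\in\mc A$. For $m=0$, this describes an arbitrary composite i.i.d.\ testing problem. Given $\eta\in(0,1/2]$, put
\[
k^+=k+\lceil\eta k+\log_2(2/\eta)\rceil\quad(k\ge1),\qquad 0^+=0 .
\]

\begin{theorem}[Finite-sample composite Stein lemma]
\label{thm:stein}
Suppose Assumption~\ref{ass:renyi} holds, $m\geq 0$, $n\geq 1$ and $0<\beta\le\eta\le1/2$. Let $\Lambda=1200\,\eta^{-1}(1+b_{m^++n^+})\log(1/\beta)$. Then
\begin{align}
S_{1-\beta}(m^+,n^+)&\ge(1-\eta)\,I(m,n)-\Lambda,\label{eq:s1}\\
S_{1-\beta}(m^+,n^+)&\ge S_\beta(m,n)-\Lambda,\label{eq:s2}\\
I(m^+,n^+)&\ge(1-\eta)\,S_\beta(m,n)-\Lambda.\label{eq:s3}
\end{align}
\end{theorem}

By \eqref{eq:s2}, a small fraction of extra data turns a test that almost never detects the alternative into one that almost always does.

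The usual proof of Stein's lemma does not apply here, because the log-likelihood ratio of two mixtures is not a sum of independent terms. Splitting the sample into blocks restores independence, but can discard most of the information when $I$ is superlinear. The composite Stein lemmas of \citet{hayashi} and \citet{lami} have remainder $o(n)$ for a fixed model. The blowing-up method \citep{marton} and reverse hypercontractivity \citep{lvv} have remainders of order at least $\sqrt n$. These bounds are vacuous when $1/\alpha$ is polynomial in $n$. See \citet{vera} for other finite-sample bounds, and \citet{nagda} for a related amplification of weak tests in Gaussian models.

Our proof uses the coordinatewise coupling of \citet{marton}, and is close in spirit to the blurring of \citet{lami}, which also discards and adds observations. The new point is that a small erasure rate makes the cost of the coupling \emph{linear} in relative entropy, with no factor $\sqrt n$.

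One consequence is that the two errors of a composite test can be exchanged.

\begin{corollary}
\label{cor:exchange}
Let $B\in[1,\infty]$ bound the likelihood ratios in $\mc P$. Suppose that a test between two subsets of $\mc P$ uses $n$ observations and has size at most $\delta\le1/10$ and power at least $1/4$. Then some test with at most $C\min\{1+\log B,\log(1/\delta)\}\,n$ observations has both errors at most $\delta^4$.
\end{corollary}

\section{Deferred proofs}
\label{sec:proofs}

We repeatedly use the Donsker--Varadhan inequality $\E_\mu g\le\dkl(\mu\|\nu)+\log\E_\nu e^g$.

\subsection{A coupling lemma}

Fix $N\ge1$ and $\kappa\in(0,1/2]$. Let $\bP$ denote a product of $N$ laws from $\mc P$. For a prior $\pi$ on such products, let $\pi\otimes\bP$ be the joint law of $\bP\sim\pi$ and $X\sim\bP$, and let $M_\pi$ be the law of $X$. A tilde over a law means that each coordinate is independently replaced by an erasure symbol $*$ with probability $\kappa$.

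By Assumption~\ref{ass:renyi}, we may fix positive finite densities for all laws in $\mc P$ with respect to one of them. For priors $\pi,\pi_0$ and a sequence $y$ with unerased positions $O$, define
\[
f(y)=\log\frac{d\widetilde M_\pi}{d\widetilde M_{\pi_0}}(y)=\log\frac{M_\pi(y_O)}{M_{\pi_0}(y_O)},
\]
where the last ratio is between marginal densities on $O$.

\begin{lemma}
\label{lem:key}
Let $\mu$ be a law of $(\bP,X)$ with $X\in\mc X^N$. Let $\nu$ be a law of $(\bP,Y)$ with $Y\in(\mc X\cup\{*\})^N$ and the same first marginal. Put $h=\dkl(\mu\|\pi\otimes\bP)+\dkl(\nu\|\pi\otimes\widetilde\bP)$, and let $\mu_X$ be the law of $X$. Then
\[
\E_\nu f(Y)\le\dkl(\mu_X\|M_{\pi_0})+\frac{13+2b_N}{\kappa}\,h+1 .
\]
\end{lemma}

\begin{proof}
Assume the right side is finite. We obtain $Y$ from $X$ by almost independent erasures followed by a few insertions.

\medskip\noindent\emph{Step 1: Construct the coupling.}
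Draw $\bP$, and let $\mu_\bP,\nu_\bP$ be the conditional laws of $X,Y$. Proceed through the coordinates in order. At coordinate $i$, let $P$ be the $i$th factor of $\bP$. Let $\mu_i$ be the $\mu_\bP$-law of $X_i$ given $X_{<i}$, and let $\nu_i$ be the $\nu_\bP$-law of $Y_i$ given $Y_{<i}$. Write $\mu_i=uP$, write the restriction of $\nu_i$ to $\mc X$ as $(1-\kappa)vP$, and put
\[
a=\min\{u,(1-\kappa)v\}.
\]
Draw $X_i\sim\mu_i$. With probability $a(X_i)/u(X_i)$, set $K_i=1$ and $Y_i=X_i$. Otherwise set $K_i=0$ and draw $Y_i$ from the normalization of $\nu_i-aP$.

Given the whole past, $X_i\sim\mu_i$ and $Y_i\sim\nu_i$. Hence $(\bP,X)\sim\mu$ and $(\bP,Y)\sim\nu$. Let $J=\{i:K_i=0,\ Y_i\ne*\}$ be the set of insertions, and let $y^{-J}$ denote $y$ with the positions in $J$ erased. Then $Z=Y^{-J}$ is exactly $X$ with the positions $\{i:K_i=0\}$ erased.

\medskip\noindent\emph{Step 2: Bound the cost of the coupling.}
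Let $d_i=(1-\kappa)\E_P(\sqrt u-\sqrt v)^2$. Squared Hellinger distance is at most relative entropy, so
\[
d_i\le2\E_P(\sqrt u-1)^2+2(1-\kappa)\E_P(\sqrt v-1)^2\le2\dkl(\mu_i\|P)+2\dkl(\nu_i\|\widetilde P).
\]
The chain rule gives $\sum_i\E d_i\le2h$.

Given the past, $i\in J$ with probability $\E_P((1-\kappa)v-u)_+$. This is at most $d_i/\kappa$, because
\[
\frac{1-\kappa}{\kappa}(\sqrt u-\sqrt v)^2-\big((1-\kappa)v-u\big)=\frac1\kappa\big(\sqrt u-(1-\kappa)\sqrt v\big)^2\ge0 .
\]
Therefore
\begin{equation}
\label{eq:J}
\E|J|\le2h/\kappa .
\end{equation}

Next, $a-(1-\kappa)u=\min\{\kappa u,(1-\kappa)(v-u)\}$ has absolute value at most $(1-\kappa)\min\{u,|v-u|\}$. Also $\min\{1,|r-1|\}^2\le6(\sqrt r-1)^2$ for $r\ge0$, as one sees by separating $r\le2$ from $r>2$. Bounding relative entropy by the $\chi^2$ divergence gives, wherever $u>0$,
\[
u\,\dkl\big(\mathrm{Ber}(a/u)\,\|\,\mathrm{Ber}(1-\kappa)\big)\le\frac{(a-(1-\kappa)u)^2}{\kappa(1-\kappa)u}\le\frac{6(1-\kappa)}{\kappa}(\sqrt u-\sqrt v)^2 .
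\]
The $P$-expectation of the right side is $6d_i/\kappa$.

Let $W=\mathrm{Ber}(1-\kappa)^N$. We apply the chain rule given $\bP$, and use convexity to enlarge the conditioning from $(X_{<i},K_{<i})$ to the whole past. This yields
\[
\dkl\big(\mathrm{Law}(X,K)\,\|\,\mu_X\otimes W\big)\le\E\,\dkl\big(\mathrm{Law}(X,K\mid\bP)\,\|\,\mu_\bP\otimes W\big)\le\frac6\kappa\sum_i\E d_i\le\frac{12h}\kappa .
\]
The map $(X,K)\mapsto Z$ sends $M_{\pi_0}\otimes W$ to $\widetilde M_{\pi_0}$, under which $e^f$ has mean one. Hence
\begin{equation}
\label{eq:Z}
\E f(Z)\le\dkl\big(\mathrm{Law}(X,K)\,\|\,M_{\pi_0}\otimes W\big)\le\dkl(\mu_X\|M_{\pi_0})+12h/\kappa .
\end{equation}

\medskip\noindent\emph{Step 3: Control the effect of the insertions.}
Fix $s\ge1$, put $b=\Delta_s+s^{-1}\log N$, and define
\[
G(y)=\max_{U\subset\{1,\ldots,N\}}\big\{f(y)-f(y^{-U})-b|U|\big\}\ge0 .
\]
For fixed $U$, the quantity $\exp(f(y)-f(y^{-U}))$ is the ratio of the conditional densities of $y_{O\cap U}$ given $y_{O\setminus U}$ under $M_\pi$ and $M_{\pi_0}$. Both conditional laws are mixtures of products of laws in $\mc P$. Since $(p,q)\mapsto p^{1+s}q^{-s}$ is jointly convex,
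\[
\E_{\widetilde M_\pi}\exp\big(s(f(Y)-f(Y^{-U}))\big)\le e^{s\Delta_s|U|}.
\]
Summing over $U$ gives $\E_{\widetilde M_\pi}e^{G}\le\E_{\widetilde M_\pi}e^{sG}\le\sum_UN^{-|U|}\le e$. Consequently $\E_\nu G(Y)\le h+1$.

Finally, $f(Y)\le f(Z)+b|J|+G(Y)$. Take expectations, use \eqref{eq:J} and \eqref{eq:Z}, and minimize over $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stein} and Corollary~\ref{cor:exchange}}

Put $N=m^++n^+$, $\kappa=\eta/9$, $\ell=\log(1/\beta)\ge\log2$, and
\[
A=(13+2b_N)/\kappa\le117(1+b_N)/\eta .
\]
The null products are the laws $Q^N$, and the alternative products are the laws $P_0^{m^+}\otimes P_1^{n^+}$.

\paragraph{Step 1. Erasures leave enough observations.}
For $k\ge1$, the number $r=k^+-k$ is at least $2\eta k^+/3$ and at least $\log_2(2/\eta)$. A block of length $k^+$ therefore has $r$ or more erasures with probability at most $(e\kappa k^+/r)^r\le2^{-r}\le\eta/2$. Call an erasure pattern \emph{good} if it leaves at least $m$ observations in the first block and $n$ in the second. A good pattern has probability $p\ge1-\eta\ge1/2$.

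\paragraph{Step 2. If no good test exists, two mixtures overlap.}
For \eqref{eq:s1} and \eqref{eq:s2}, we may assume that $S_{1-\beta}(m^+,n^+)$ is finite. Fix $\delta$ with $\log(1/\delta)>S_{1-\beta}(m^+,n^+)$. Randomized tests form a convex weak-$*$ compact subset of $L^\infty$, so the minimax theorem \citep{fan} gives
\[
\min_\phi\sup_{\pi_0,\pi_1}\Big\{\frac{\E_{M_{\pi_0}}\phi}{\delta}+\frac{\E_{M_{\pi_1}}(1-\phi)}{\beta}\Big\}
=\sup_{\pi_0,\pi_1}\int\min\Big\{\frac{M_{\pi_0}}\delta,\frac{M_{\pi_1}}\beta\Big\}.
\]
The left side exceeds one by the choice of $\delta$. Choose priors for which the integral exceeds one. Normalizing the integrand gives a law $\mu_X$ with $\mu_X\le M_{\pi_0}/\delta$ and $\mu_X\le M_{\pi_1}/\beta$.

Draw $X\sim\mu_X$, and then draw $\bP$ from the posterior of $\pi_1$ given $X$. The joint law $\mu$ is at most $\beta^{-1}\pi_1\otimes\bP$. If $\pi$ denotes its first marginal, then on the support of $\pi$,
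\begin{equation}
\label{eq:muP}
\dkl(\mu_\bP\|\bP)\le\ell+\log\frac{\pi_1(\bP)}{\pi(\bP)} .
\end{equation}
From now on, $f$ is defined using $\pi$ and $\pi_0$.

\paragraph{Step 3. Proof of \eqref{eq:s1}.}
Apply Lemma~\ref{lem:key} to $\mu$ and $\nu=\pi\otimes\widetilde\bP$. By \eqref{eq:muP} and Jensen's inequality, $h\le\ell$. Also $\E_\nu f=\dkl(\widetilde M_\pi\|\widetilde M_{\pi_0})$. This is the average, over erasure patterns, of the relative entropy between the unerased marginals. For a good pattern, that relative entropy is at least $I(m,n)$ by data processing. Thus
\[
(1-\eta)I(m,n)\le\log(1/\delta)+A\ell+1\le\log(1/\delta)+\Lambda .
\]
Now let $\log(1/\delta)$ decrease to $S_{1-\beta}(m^+,n^+)$.

\paragraph{Step 4. Proof of \eqref{eq:s2}.}
Take a test for sample sizes $(m,n)$ with size at most $\delta_0>0$ and power at least $\beta$. If the erasure pattern is good, apply it to the first $m$ and $n$ unerased observations of the two blocks. Otherwise accept. The resulting test has size at most $p\delta_0$ and power at least $p\beta$. Hence the event $F=\{f\ge\log(\beta/(2\delta_0))\}$ satisfies
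\[
\widetilde M_\pi(F)\ge p\beta-\frac{\beta}{2\delta_0}\,p\delta_0\ge\frac\beta4 .
\]
Let $\nu$ be $\pi\otimes\widetilde\bP$ conditioned on $Y\in F$. Its first marginal $\pi'$ is at most $4\pi/\beta$. Put $\mu'=\pi'\otimes\mu_\bP$, so that $\mu'_X\le4M_{\pi_0}/(\beta\delta)$.

By \eqref{eq:muP} and Jensen's inequality, $\E_{\pi'}\dkl(\mu_\bP\|\bP)\le\ell+\log(4/\beta)$. For the pair $(\mu',\nu)$ we therefore have
\[
h=\dkl(\pi'\|\pi)+\E_{\pi'}\dkl(\mu_\bP\|\bP)+\dkl(\nu\|\pi\otimes\widetilde\bP)\le\ell+3\log(4/\beta)\le10\ell .
\]
Lemma~\ref{lem:key} gives $\log(\beta/(2\delta_0))\le\log(4/(\beta\delta))+10A\ell+1$. Rearranging,
\[
\log(1/\delta_0)\le\log(1/\delta)+(10A+7)\ell\le\log(1/\delta)+\Lambda-\log2 .
\]
Optimizing over $\delta_0$ and $\delta$ proves \eqref{eq:s2}, with $\log2$ to spare.

\paragraph{Step 5. Proof of \eqref{eq:s3}.}
Apply data processing to the outcome of a test with power at least $1-\beta\ge1-\eta$. This gives $I(m^+,n^+)\ge(1-\eta)S_{1-\beta}(m^+,n^+)-\log2$. Combine this with Step 4. \hfill$\square$

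\paragraph{Proof of Corollary~\ref{cor:exchange}.}
Let $\ell_0=\log(1/\delta)$. Repeat the test $O(\ell_0)$ times and compare its rejection frequency with $1/6$. By Hoeffding's inequality, both errors are then at most $\delta^4$. This proves the claim unless $\ell_0\ge4800(1+\log B)\log16$.

In the remaining case, take $\eta=1/2$ and $\log(1/\beta)=\ell_0/(4800(1+\log B))$. Then $\beta\le1/16$ and $\Lambda\le\ell_0/2$. By \eqref{eq:s2}, $S_{1-\beta}(0,n^+)\ge\ell_0/2>\log(1/\beta)$. So some test with $n^+\le4n$ observations has both errors at most $\beta$. A majority vote over $r$ repetitions has errors at most $2^r\beta^{r/2}\le\beta^{r/4}$, and $r=O(1+\log B)$ suffices. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:delay}}
\label{pf:delay}

We first show that $I$ grows at least linearly, using a form of Shearer's inequality \citep[see][]{madiman}.

\begin{lemma}
\label{lem:shearer}
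If $p\in(0,1]$, $m\le pm'$ and $n\le pn'$, then $I(m,n)\le p\,I(m',n')$.
\end{lemma}

\begin{proof}
Fix priors $\pi_0,\pi_1$, with mixtures $M_0,M_1$ on $m'+n'$ observations. Draw $X\sim M_1$, and then draw $Q$ from the posterior of $\pi_0$ given $X$. Let $\pi_0'$ be the law of $Q$, and let $\lambda_Q$ be the law of $X$ given $Q$. The joint law has relative entropy $\dkl(M_1\|M_0)$ with respect to $\pi_0\otimes Q^{m'+n'}$. By the chain rule, the numbers
\[
e_i=\E\,\dkl\big(\lambda_Q(X_i\in\cdot\mid X_{<i})\,\|\,Q\big)
\]
satisfy $\sum_ie_i\le\dkl(M_1\|M_0)$.

Let $O$ contain $m$ positions of the first block and $n$ of the second, and write $\lambda_{Q,O}$ for the marginal on $O$. Then
\[
I(m,n)\le\E\,\dkl(\lambda_{Q,O}\|Q^{m+n})\le\sum_{i\in O}e_i .
\]
The first inequality uses the priors $\pi_0',\pi_1$ and joint convexity. The second uses the chain rule and the fact that conditioning on more coordinates increases each term. Finally, average over a uniformly chosen $O$, which contains each position with probability at most $p$.
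\end{proof}

Put $\eta=\xi/20$. We use Theorem~\ref{thm:stein} with $\beta^6\le\eta$ in place of $\beta$. All total sample sizes below are at most $2(m+n)$. If $C$ is large enough, then \eqref{eq:cond} gives
\begin{equation}
\label{eq:slack}
\Lambda+\log(1/\eta)<\eta L,
\end{equation}
and every nonzero block length $k$ below satisfies $\eta k\ge1$ and $k^+\le(1+2\eta)k$.

\paragraph{Proof of (a).}
Let $m_1=\lceil(1+4\eta)m\rceil$ and $n_1=\lceil(1+4\eta)n\rceil$. By Lemma~\ref{lem:shearer}, $I(m_1,n_1)\ge(1+4\eta)L$. Put $m'=m_1^+\le(1+8\eta)m$ and $n'=n_1^+\le(1+8\eta)n$. By \eqref{eq:s1} and \eqref{eq:slack},
\[
S_{1-\beta^6}(m',n')\ge(1+2\eta)L-\Lambda>L+\log(1/\eta).
\]
Hence some test has size at most $\eta\alpha n$ and power at least $1-\beta^6$. Use it in Definition~\ref{def:block} with $w=\lceil\eta n\rceil$. At most $k/w$ tests are run by time $k$, so the detector is $\alpha$-valid.

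Let $T\ge(1+\xi)m\geq m'$. Divide the times after $T$ into consecutive stretches of length $\lfloor(1+\xi)n\rfloor\ge n'+w-1$. Each stretch contains a complete tested window. Given $\mc F_T$, the tests on one such window per stretch are independent. Each accepts with the same probability $g(X_1,\ldots,X_{m'})$, where $\E g\le\beta^6$.

The first stretch gives the probability bound. On $\mc E=\{g\le\beta\}$, the expected number of stretches until a rejection is at most $1/(1-\beta)$. Markov's inequality gives $\Prob_T(\mc E)\ge1-\beta$. If $m=0$, then $g$ is constant and $\mc E$ always holds.

\paragraph{Proof of (b).}
Let $m_0=\lfloor(1-\xi/2)m\rfloor$ and $n_0=\lfloor(1-\xi)n\rfloor$. Let $\mc T$ consist of the integers $\lceil(1-\xi)m\rceil+jn_0$, $j\ge0$, that are at most $m_0$. Then $|\mc T|\ge\max\{1,\xi m/(4n)\}$.

Define a test for sample sizes $(m_0,n_0)$ as follows. Choose $T$ uniformly from $\mc T$. Run the detector on the first $T$ observations of the first block, followed by the second block. Reject if $T<\tau\le T+n_0$.

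On a stream without a change, these events are disjoint for different $T\in\mc T$, and all are contained in $\{\tau\le m+n\}$. The size is therefore at most $\alpha(m+n)/|\mc T|\le5\alpha n/\xi\le\alpha n/\eta$.

If (b) failed, the power would be at least $\beta$. Then \eqref{eq:s3} and \eqref{eq:slack} would give
\[
I(m_0^+,n_0^+)\ge(1-\eta)\big(L-\log(1/\eta)\big)-\Lambda>(1-2\eta)L .
\]
But $m_0^+\le(1-8\eta)m$ and $n_0^+\le(1-8\eta)n$, so Lemma~\ref{lem:shearer} gives $I(m_0^+,n_0^+)\le(1-8\eta)L$. This is a contradiction. The bound on the expectation follows because $\Prob_T(\tau\le T)\le\alpha m$. \hfill$\square$

\paragraph{Proof of Remark~\ref{rem:arl}.}
We follow \citet{lai}. Some multiple $T$ of $n_0$ has $Q^\infty(\tau>T)>0$ and $Q^\infty(\tau\le T+n_0\mid\tau>T)\le\alpha n_0$, since otherwise $\E_Q[\tau]<1/\alpha$. Simulate the detector up to time $T$ conditionally on $\tau>T$, and then feed it $n_0$ observations. Rejecting when it stops gives a test of size at most $\alpha n$. The rest of the proof of (b) is unchanged. \hfill$\square$

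\subsection{Proof of Theorem~\ref{thm:converse}}
\label{pf:converse}

We move the unknown law toward a known one until its parameter reaches a grid, and classify laws by where this happens.

\paragraph{Step 1. Partition the model into finitely many cells.}
Fix $R\in\mc P$, and put $\zeta=\xi\varepsilon/3$ and $\Gamma=\theta(R)+\zeta\mathbb Z$. For $P\in\mc P$, write $P_\lambda=(1-\lambda)P+\lambda R$. Define
\[
\lambda(P)=\min\{\lambda\in[0,1]:\theta(P_\lambda)\in\Gamma\},\qquad t(P)=\theta(P_{\lambda(P)}).
\]
The minimum exists by continuity, since $\theta(R)\in\Gamma$. Before $\lambda(P)$ the parameter stays between two consecutive grid points. Hence
\begin{equation}
\label{eq:stay}
|\theta(P_\lambda)-t(P)|\le\zeta\qquad\text{for }0\le\lambda\le\lambda(P).
\end{equation}

Round $\lambda(P)$ to a multiple $\bar\lambda(P)$ of $1/(4n)$, downward if $\lambda(P)\le1/2$ and upward otherwise. Only a mixture weight that is at least $1/2$ can increase, so
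\begin{equation}
\label{eq:round}
P_{\bar\lambda(P)}\le\Big(1+\frac1{2n}\Big)P_{\lambda(P)} .
\end{equation}
Group the laws into cells according to the label $(\bar\lambda(P),t(P))$. There are at most
\[
(4n+1)(1+1/\zeta)\le20n/(\xi\varepsilon)\le\alpha^{-1/2}
\]
nonempty cells.

\paragraph{Step 2. Distant cells can be distinguished.}
Call the cells $(\lambda,t)$ and $(\lambda',t')$ \emph{distant} if $|t-t'|\ge\varepsilon+\zeta$. Order them so that $\lambda\le\lambda'$. Independently replace each observation by a draw from $R$ with probability $\lambda$. Run $\tau_t$ on the result, and reject the first cell if it stops by time $n$.

If $P$ is in the first cell, then $\theta(P_{\lambda(P)})=t$. By \eqref{eq:round} and validity, the rejection probability is at most $e^{1/2}\alpha n\le\sqrt\alpha$.

If $P$ is in the second cell, put $\lambda''=\min\{\lambda,\lambda(P)\}$. By \eqref{eq:stay}, $|\theta(P_{\lambda''})-t|\ge\varepsilon$. Moreover $\lambda\le\lambda'\le\lambda(P)+1/(4n)$, so $P_\lambda^n$ and $P_{\lambda''}^n$ are within $1/4$ in total variation. The rejection probability is therefore at least $1/4$.

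This test protects only the cell that reaches the grid first. Corollary~\ref{cor:exchange}, with $\delta=\sqrt\alpha$, removes the asymmetry. For every pair of distant cells it gives a test with both errors at most $\alpha^2$, using $N$ observations with $N$ as in the theorem.

\paragraph{Step 3. Run a tournament.}
In the manner of \citet{birge}, apply all these tests to $X_1,\ldots,X_N$, and discard every cell that loses a comparison. Let $\widehat C$ be the convex hull of the intervals $[t-\zeta,t+\zeta]$ over the surviving cells $(\lambda,t)$.

No two survivors are distant, so $\widehat C$ has length less than $\varepsilon+3\zeta=(1+\xi)\varepsilon$. The cell containing the true law $P$ is discarded with probability at most $\alpha^{-1/2}\alpha^2\le\alpha$. If it survives, then $\theta(P)\in\widehat C$ by \eqref{eq:stay} at $\lambda=0$. Set $C_k=[0,1]$ for $k<N$ and $C_k=\widehat C$ for $k\ge N$. \hfill$\square$

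\subsection{Proof of Proposition~\ref{prop:plane}}

\paragraph{Construction.}
Let $j=\lceil k/10\rceil$, and choose a uniformly random binary $(j+1)\times k$ matrix. The binary entropy function satisfies $H_2(1/4)<0.82$ and $H_2(1/100)<0.09$. By union bounds, the following hold with probability tending to one:
\begin{itemize}
\item every nontrivial linear combination of the rows has weight at least $k/4$;
\item in the first $j$ rows, every set of at most $k/100$ columns is linearly independent.
\end{itemize}
Fix such a matrix. Let $V\subset\{-1,1\}^k$ be its row space written in signs, let $V_0$ be the span of the first $j$ rows, and let $V_1=V\setminus V_0$. The uniform laws on $V_0$ and on its coset $V_1$ both have uniform marginals on every set of at most $k/100$ coordinates.

For $v$ in the convex hull of $V$, define $P_v(i,s)=(1+sv_i/2)/(2k)$ on $\{1,\ldots,k\}\times\{-1,1\}$. These laws form a convex class with likelihood ratios at most $3$.

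Use the inner product $\langle v,w\rangle=k^{-1}\sum_iv_iw_i$. Distinct $c,c'\in V$ have $\|c+c'\|\le\sqrt3$, and $\|v\|^2\le\max_{c\in V}\langle v,c\rangle$. If $\|v\|^2\ge0.95$, there is thus a codeword $c(v)$ with $\langle v,c(v)\rangle\ge0.95$, and every other codeword has $\langle v,c\rangle\le\sqrt3-0.95<0.8$.

Choose distinct unit vectors $u_c\in\mathbb R^2$, within $1/4$ of $(1,0)$ for $c\in V_0$ and within $1/4$ of $(-1,0)$ for $c\in V_1$. Set
\[
\theta(P_v)=20\,(\|v\|^2-0.95)\,u_{c(v)}\quad\text{if }\|v\|^2\ge0.95,\qquad\theta(P_v)=0\quad\text{otherwise}.
\]
This is continuous, because $c(v)$ is locally constant where it is defined.

\paragraph{Detection.}
Given $r$ observations $(i_a,s_a)$, the U-statistic with kernel $4k\,s_as_b\mathbf 1\{i_a=i_b\}$ has mean $\|v\|^2$ and variance $O(k/r^2+1/r)$. For fixed $c$, the average of $2s_ac_{i_a}$ has mean $\langle v,c\rangle$ and variance $O(1/r)$. Taking medians over repetitions, $O(\varepsilon^{-2}\sqrt k\log(1/\alpha))$ observations determine $|\theta|$ within $0.4\varepsilon$ and $\langle v,c\rangle$ within $0.05$, with probability at least $1-\alpha$.

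Reject $\theta=t$ if the estimate of $|\theta|$ differs from $|t|$ by more than $\varepsilon/2$. If $t$ is a positive multiple of $u_c$, also reject when the estimate of $\langle v,c\rangle$ is below $7/8$. When $|\theta-t|\ge\varepsilon$, either the two moduli differ by at least $\varepsilon$, or both vectors are nonzero and $c(v)\ne c$. So both errors are at most $\alpha$. Applying the test to consecutive blocks gives the detector.

\paragraph{Estimation.}
For $N\le k/100$, the uniform mixtures of $P_c^N$ over $V_0$ and over $V_1$ coincide, because a sample involves at most $N$ coordinates of $c$. A set of diameter at most $1$ cannot meet both $\{u_c:c\in V_0\}$ and $\{u_c:c\in V_1\}$. Its coverage is therefore at most $1/2$ for some $c$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:gauss}}

Here $\Delta_s=2(1+s)$, and the choice $s=\max\{1,\sqrt{(\log N)/2}\}$ gives the bound on $b_N$.

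Let $Z$ be $\sqrt{mn/(m+n)}$ times the difference between the second and first block means. Define
\[
g(z)=\log\frac{dN(0,(1+x)I_d)}{dN(0,I_d)}(z)=\frac{x\|z\|^2}{2(1+x)}-\frac d2\log(1+x).
\]
Without a change, $\E e^{g(Z)}=1$. Under a change in $\mc A$, $\E\|Z\|^2\ge d(1+x)$. The Donsker--Varadhan inequality gives the lower bound on $I$.

For the upper bound, let $\pi_0$ be the point mass at mean zero. Under $\pi_1$, draw $U$ uniformly from the sphere of radius $\varepsilon$, and set $\theta_0=-nU/(m+n)$ and $\theta_1=mU/(m+n)$. The likelihood ratio is then a function of $Z$. Let $W_\rho$ be the law of a standard Gaussian vector plus an independent uniform vector of length $\rho$. With $r=\sqrt{dx}$,
\[
I(m,n)\le\dkl\big(W_r\|N(0,I_d)\big)=\frac d2\big(x-\log(1+x)\big)+\dkl\big(W_r\|N(0,(1+x)I_d)\big).
\]

The law $N(0,(1+x)I_d)$ is the mixture of $W_\rho$ over $\rho\sim\sqrt x\,\chi_d$. The density of $\chi_d$ is bounded below on $[\sqrt d,\sqrt d+1]$, uniformly in $d$. Hence $|\rho-r|\le1$ has probability at least $C^{-1}(1+x)^{-1/2}$. For such $\rho$, we have $\dkl(W_r\|W_\rho)\le1/2$. Restricting the mixture to these radii and using convexity bounds the last term by $\frac12\log(1+x)+C$. \hfill$\square$

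\section{Conclusion}

We showed that one information function determines the minimax detection delay to first order, in partitioned and non-partitioned problems, uniformly over the dimension and complexity of the model. We also showed that reducing detection to estimation loses only a constant factor for real functionals on convex classes with bounded likelihood ratios. For functionals with values in the plane, the loss can be polynomial.

The results have three main limitations. They assume independent observations. The sharp formula requires Assumption~\ref{ass:renyi}, so it does not subsume the known fixed-distribution asymptotics for undominated classes. Finally, the optimal tests come from a minimax theorem, and computing them or evaluating $I$ may be hard in a given model.

\end{document}
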